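\documentclass[peerreview]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,float,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bz}{\bm{z}}

\begin{document}

\title{Beyond the Sphere-Packing Bound for Codes\\ Correcting Multiple Bursts of Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a single burst of deletions, sphere packing gives the correct leading term of the optimal redundancy. We show that this fails for multiple bursts when most of the codeword is deleted. If $t$ bursts act on a word of length $n$ and few symbols survive, then sphere packing charges about $\log(n/t)$ bits per burst, in addition to the deleted symbols. We first prove that, over every alphabet, the cost is asymptotically at least $\frac32\log(n/t)$ bits per burst. For list decoding with list size $\lambda$, we place the coefficient between $1+\frac1{2\lambda}$ and $1+\frac1\lambda$. We then show that a $q$-ary code correcting a fraction $1-s$ of arbitrary deletions has rate at most $64s^2q^{2/3}$, so a rate proportional to the Singleton bound requires $q=\Omega(s^{-3/2})$. Finally, we determine the zero-rate threshold for $\beta n$ bursts as $\beta\to0$: the largest fraction of symbols that may be deleted is $1-(1+o(1))\beta\log_q(1/\beta)$.
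\end{abstract}

\section{Introduction}

Deletions are among the main errors in DNA data storage, and they often remove several consecutive symbols at once. This has led to a long line of work on codes correcting bursts of deletions. A basic question is whether such codes can be as large as a packing of their error balls would allow.

For one burst of bounded length, the answer is yes to first order. Levenshtein~\cite{lev67} corrected a burst of at most two deletions in binary words with redundancy $\log n+1$. Redundancy $\log n+O(\log\log n)$ for longer bursts was obtained in~\cite{schoeny,lenz} for binary words, and by Wang, Tang, Sima, Gabrys and Farnoud~\cite{wang} for non-binary words and permutations. The second-order term has since been improved~\cite{sun,yege}. In all of these results, the leading term is the one given by sphere packing.

Much less is known for multiple bursts, which are listed as an open direction in~\cite{wang}. For $t$ bursts of a fixed length, sphere packing requires redundancy $t\log n$ to first order; see~\cite{wkyd} for upper bounds on the code size and~\cite{two} for codes correcting two bursts. The greedy construction uses $2t\log n$, which En Gad~\cite{engad} recently lowered to $(2t-1)\log n$. We are not aware of a multiple-burst model in which the sphere-packing coefficient was known to be unattainable.

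In this paper, we limit the number of bursts and their total length. At most $t$ bursts occur, and at least $k$ of the $n$ symbols survive. A code then has $O(q^k)$ codewords, and we ask how much more is lost because the positions and the lengths of the bursts are unknown. Let $\ell=\log_q(n/t)$. Our main results are listed below, and the first two are compared with earlier bounds in Tables~\ref{tab:burst} and~\ref{tab:alphabet}.
\begin{enumerate}
\item For $2t\ell\le k\le n/2$, we show that every code loses at least $\frac32(t-2)\ell-O(t\log\ell)$ further symbols (Theorem~\ref{thm:main}). For large $t$, this exceeds the sphere-packing loss whenever $k/t\le(n/t)^{1/2-\epsilon}$. With list size $\lambda$, the coefficient $\frac32$ becomes $1+\frac1{2\lambda}$. When $k/t=(n/t)^{o(1)}$, the excess of this coefficient over $1$ is optimal up to a factor of two.
\item We show that a $q$-ary code correcting a fraction $1-s$ of arbitrary deletions has rate at most $64s^2q^{2/3}$ (Theorem~\ref{thm:del}). For $s=q^{-\gamma}$ with $2/3<\gamma<1$, the Singleton and sphere-packing bounds are of order $s$, so the improvement is a power of $q$.
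\item For $t=\beta n$, we show that positive rate is possible precisely when the surviving fraction exceeds $\beta(\ell+O(\log\ell))$ (Theorem~\ref{thm:threshold}). The random coding bound needs twice as many survivors.
\end{enumerate}
These results concern the high-noise regime. They do not settle the case of a constant number of short bursts, and we do not close the gap between $\frac32$ and $2$ in result (1).

\begin{table}[H]
\begin{minipage}{.49\linewidth}
\caption{Loss per burst in units of $\ell$, for $t,\ell\to\infty$ and $2t\ell\le k\le t(n/t)^{o(1)}$}\label{tab:burst}
\centering
\begin{tabular}{|l|l|l|}\hline
 & Unique & List size $\lambda$\\\hline
Sphere packing & $\ge1$ & $\ge 1$\\\hline
\textbf{This work} & $\ge3/2$ & $\ge1+1/(2\lambda)$\\\hline
Random coding & $\le2$ & $\le1+1/\lambda$\\\hline
\end{tabular}
\end{minipage}\hfill
\begin{minipage}{.49\linewidth}
\caption{Alphabet size for rate $\Omega(s)$ against a fraction $1-s$ of deletions}\label{tab:alphabet}
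\centering
\begin{tabular}{|l|l|}\hline
 & Alphabet size\\\hline
Plotkin-type bound & $\Omega(s^{-1})$\\\hline
\textbf{This work} & $\Omega(s^{-3/2})$\\\hline
Random coding & $O(s^{-2-\epsilon})$\\\hline
\end{tabular}
\end{minipage}
\end{table}

Result (2) should be compared with the codes of Bukh, Guruswami and H\aa stad~\cite{bgh}, which have positive rate for every $s>2/(q+\sqrt q)$; see~\cite{ghl} for an upper bound on the correctable fraction and~\cite{gw} for earlier high-noise codes. The rate of these codes is very small, and result (2) shows that no code in that range can come close to the Singleton bound.

The exponent $3/2$ comes from a lemma of Beame and Huynh-Ngoc~\cite{bh}: among three permutations of $N$ symbols, two have a common subsequence of length $N^{1/3}$. Bukh and Zhou~\cite{bz} used it to find two disjoint equal subsequences in a single word, and the same exponent appears in the lower bound of Cheng et al.~\cite{chlsw} on the alphabet size of synchronization strings. That bound restricts one method of constructing codes. To obtain a bound for all codes, we find three codewords that share many symbols in many windows simultaneously, at a small cost in rate. Result (3) uses the codes of~\cite{bgh} as outer codes.

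The paper is organized as follows. Section~\ref{sec:notation} gives the notation, the random coding bound and a known result that we use. Section~\ref{sec:lcs} finds long common subsequences in large sets of words. Section~\ref{sec:burst} applies this to multiple bursts, and Section~\ref{sec:del} applies it to arbitrary deletions. Section~\ref{sec:threshold} determines the zero-rate threshold. Section~\ref{sec:conclusion} lists open problems.

\section{Notation and Preliminaries}\label{sec:notation}

Let $\Sigma_q=\{0,1,\dots,q-1\}$ with $q\ge2$, and let $[m]=\{1,\dots,m\}$. Words are written in bold, and $|\bu|$ is the length of $\bu$. A \emph{substring} consists of consecutive symbols, while a \emph{subsequence} need not. We write $x_+=\max\{x,0\}$. Logarithms without a subscript are binary. The rate of a code $\cC\subseteq\Sigma_q^n$ is $\frac1n\log_q|\cC|$.

A \emph{burst} deletes a substring of any length. For $\bu\in\Sigma_q^n$, let $D_{t,k}(\bu)$ be the set of words of length at least $k$ that are obtained from $\bu$ by deleting at most $t$ disjoint substrings. A code $\cC\subseteq\Sigma_q^n$ is a \emph{$(t,k)$-code with list size $\lambda$} if every word belongs to $D_{t,k}(\bu)$ for at most $\lambda$ codewords $\bu$. Unique decoding is the case $\lambda=1$. Let $M_\lambda(n,t,k)$ be the largest size of such a code, and put
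\[
R_\lambda(\beta,s)=\limsup_{n\to\infty}\frac1n\log_qM_\lambda(n,\lfloor\beta n\rfloor,\lceil sn\rceil).
\]
We write $\ell=\log_q(n/t)$ for finite parameters, and $\ell=\log_q(1/\beta)$ when discussing $R_\lambda$. The following constants depend only on the list size:
\[
r=2\lambda+1,\qquad J=\binom{r}{\lambda+1},\qquad \kappa=\frac r{r-1}=1+\frac1{2\lambda}.
\]
For $\lambda=1$, we have $r=J=3$ and $\kappa=3/2$. In statements about bursts, the implied constants may depend on $q$ and $\lambda$.

The next bound is the usual random coding argument. We prove it in Appendix~\ref{app:random}.

\begin{proposition}\label{prop:random}
For $1\le t\le k\le n$,
\[
\log_qM_\lambda(n,t,k)\ge k-\Big(1+\frac1\lambda\Big)\Big(t\ell+(t+1)\log_q\frac kt\Big)-O(t).
\]
\end{proposition}

The term $t\ell$ accounts for the lengths of the bursts, and the term $(t+1)\log_q(k/t)$ accounts for their positions in the received word. A sphere-packing argument applies to every list size, with only a factor $\lambda$ lost in the code size. By Proposition~\ref{prop:random}, it therefore cannot prove a first-order loss larger than the sum of these two terms.

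We use the following result only in Section~\ref{sec:threshold}.

\begin{theorem}[Bukh, Guruswami and H\aa stad~\cite{bgh}]\label{thm:bgh}
Let $K\ge2$ and $\sigma>2/(K+\sqrt K)$. There is $\rho>0$ such that, for infinitely many $N$, some code in $[K]^N$ has at least $2^{\rho N}$ codewords, no two of which have a common subsequence of length $\sigma N$ or more.
\end{theorem}

\section{Common subsequences in large sets of words}\label{sec:lcs}

In this section, we prove the combinatorial statement behind both of our converse bounds. The usual pigeonhole argument pays for every symbol of a common subsequence separately. We instead cut the words into windows and pay for only one symbol per window. This buys either one symbol that is repeated many times, or many symbols that are shared by $r$ words. Subsection~\ref{sub:order} turns shared symbols into a common subsequence, and Subsection~\ref{sub:select} selects the words.

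\subsection{From shared symbols to a common subsequence}\label{sub:order}

For $\lambda=1$, the following lemma is due to~\cite{bh}; see also~\cite{bz}. We include the short proof.

\begin{lemma}\label{lem:order}
Suppose that $N\ge1$ distinct symbols occur in each of the words $\bu_1,\dots,\bu_r$. For $T\subseteq[r]$, let $L(T)$ be the length of a longest common subsequence of the words $\bu_j$, $j\in T$. Then
\[
\prod_{T\subseteq[r],\ |T|=\lambda+1}L(T)\ge N.
\]
\end{lemma}

\begin{proof}
In each word, keep only the first occurrence of each of the $N$ symbols. This gives $r$ permutations. For a symbol $a$ and a set $T$ of size $\lambda+1$, let $g_T(a)\in[L(T)]$ be the largest length of a common subsequence that ends in $a$, for the permutations indexed by $T$.

Let $a\ne b$. Since $r=2\lambda+1$, one of the two orders of $a$ and $b$ occurs in at least $\lambda+1$ permutations. Say that $a$ precedes $b$ in all permutations indexed by $T$. Then $g_T(b)>g_T(a)$. Hence the map $a\mapsto(g_T(a))_T$ is injective.
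\end{proof}

\begin{example}
The permutations $(1,2,3,4)$ and $(4,3,2,1)$ share four symbols, but their longest common subsequence has length $1$. Thus two words are not enough. The permutation $(2,1,4,3)$ has a longest common subsequence of length $2$ with each of them, so Lemma~\ref{lem:order} holds with equality for these three words.
\end{example}

\subsection{Selecting the words}\label{sub:select}

\begin{lemma}\label{lem:key}
Let $Q\ge2$ and $L,w\ge1$ be integers, and put
\begin{equation}\label{eq:DB}
D=\big\lceil2L^{J/r}Q^{1/\kappa}\big\rceil,\qquad B=LD.
\end{equation}
Every list of at least $2r(2Q)^w$ words in $\Sigma_Q^{wB}$, not necessarily distinct, contains $\lambda+1$ members with a common subsequence of length $wL$.
\end{lemma}

\begin{proof}
Cut each word into $w$ windows of length $B$. Call a window \emph{heavy} if some symbol occurs in it at least $L$ times, and label it by one such symbol. Call every other window \emph{light}, and label it by $*$. A light window contains at least $D$ distinct symbols. The \emph{type} of a word is its sequence of $w$ labels.

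For a type $\tau$, let $h(\tau)$ be its number of stars. Then
\[
\sum_\tau(Q/D)^{h(\tau)}=(Q+Q/D)^w\le(2Q)^w.
\]
Consequently, there is a type $\tau$ for which the number $M$ of members of that type satisfies
\begin{equation}\label{eq:M}
M\ge2r(Q/D)^h,\qquad h=h(\tau).
\end{equation}
We consider only these $M$ members from now on. In each heavy window, all of them have a common subsequence of length $L$, namely the label repeated $L$ times. If $h=0$, then $M\ge2r$ and we are done. Suppose that $h\ge1$. It remains to find $\lambda+1$ members whose common subsequences in the light windows have total length at least $hL$.

Number the light windows from $1$ to $h$. For each member $\bu$ and each $i\in[h]$, fix a set $S_i(\bu)$ of exactly $D$ symbols that occur in the $i$th light window of $\bu$. For $\ba=(a_1,\dots,a_h)\in\Sigma_Q^h$, let $f(\ba)$ be the number of members $\bu$ such that $a_i\in S_i(\bu)$ for all $i$. By~\eqref{eq:M}, the average of $f$ is
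\[
\bar f=M(D/Q)^h\ge2r.
\]
For an ordered tuple $(\bu_1,\dots,\bu_r)$ of different members of the list, put $N_i=|S_i(\bu_1)\cap\dots\cap S_i(\bu_r)|$. Double counting, followed by the convexity of $x\mapsto(x-r)_+^r$, gives
\[
\sum_{(\bu_1,\dots,\bu_r)}\ \prod_{i=1}^hN_i
=\sum_{\ba}\prod_{j=0}^{r-1}\big(f(\ba)-j\big)
\ge\sum_{\ba}\big(f(\ba)-r\big)_+^r
\ge Q^h\Big(\frac{\bar f}2\Big)^r .
\]
There are at most $M^r$ tuples. Moreover, \eqref{eq:DB} gives $D^r\ge2^rL^JQ^{r-1}$. Hence some tuple satisfies
\[
\prod_{i=1}^hN_i\ge2^{-r}\Big(\frac{D^r}{Q^{r-1}}\Big)^h\ge2^{r(h-1)}L^{Jh}\ge L^{Jh}.
\]
In particular, every $N_i$ is positive. For this tuple and $T\subseteq[r]$, let $L_i(T)$ be the length of a longest common subsequence of the $i$th light windows of the words $\bu_j$, $j\in T$. By Lemma~\ref{lem:order},
\[
\prod_{|T|=\lambda+1}\ \prod_{i=1}^hL_i(T)\ge\prod_{i=1}^hN_i\ge L^{Jh}.
\]
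There are $J$ sets $T$, so one of them satisfies $\prod_iL_i(T)\ge L^h$. The inequality of arithmetic and geometric means gives $\sum_iL_i(T)\ge hL$. Concatenating the common subsequences from all $w$ windows completes the proof.
\end{proof}

\textit{Remark:} The required size of the list does not depend on $L$. Lemma~\ref{lem:key} thus produces $wL$ common symbols at the price of about $w$ symbols of rate. Only the length of the windows grows with $L$.

\section{Codes correcting at most $t$ bursts of deletions}\label{sec:burst}

In this section, we prove our main bound. We regard a block of $m$ consecutive symbols as one symbol of an alphabet of size $q^m$. Each burst lets the channel move to another block, so a common subsequence of $t-1$ blocks can be reached with $t$ bursts. Lemma~\ref{lem:key} allows $m$ to be almost $\kappa\ell$. The remaining surviving symbols are supplied by a common prefix.

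\begin{theorem}\label{thm:main}
Fix $q\ge2$ and $\lambda\ge1$. If $t\ge2$, $k\le n/2$, and $\ell=\log_q(n/t)$ is larger than a constant depending on $q$ and $\lambda$, then
\[
\log_qM_\lambda(n,t,k)\le\max\big\{k-\kappa(t-2)\ell,\ \kappa\ell\big\}+O(t\log\ell).
\]
\end{theorem}

\begin{proof}
Put
\[
m=\Big\lfloor\kappa\Big(\ell-\Big(\frac Jr+3\Big)\log_q\ell\Big)\Big\rfloor,\qquad Q=q^m,\qquad L=\lceil\ell\rceil,\qquad w=\Big\lceil\frac{t-1}L\Big\rceil,
\]
and define $D$ and $B$ by~\eqref{eq:DB}. We have $w\le t$, $D\le3L^{J/r}Q^{1/\kappa}$ and $Q^{1/\kappa}\le(n/t)\ell^{-J/r-3}$. Therefore
\[
wBm\le3n\,m\,L^{1+J/r}\ell^{-J/r-3}=O(n/\ell),
\]
which is at most $n/2$ for large $\ell$. Let $k_0=(k-(t-1)m)_+$. Since $k_0\le n/2$, we have $k_0+wBm\le n$.

Let $\cC$ be a $(t,k)$-code with list size $\lambda$, and suppose that $|\cC|\ge q^{k_0}\cdot2r(2Q)^w$. Then at least $2r(2Q)^w$ codewords have the same prefix of length $k_0$. Read the next $wBm$ symbols of each of them as a word of $wB$ blocks of length $m$. By Lemma~\ref{lem:key}, some $\lambda+1$ of these codewords have a common subsequence of $wL\ge t-1$ blocks.

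In each of these codewords, keep the prefix and the first $t-1$ blocks of this common subsequence, and delete everything else. This takes at most one burst before each kept block and one burst after the last, so at most $t$ bursts in total. The result is the same word for all $\lambda+1$ codewords, and its length is $k_0+(t-1)m\ge k$. This contradicts the list size.

Since $2Q\le q^{m+1}$, we conclude that
\[
\log_q|\cC|\le k_0+w(m+1)+\log_q(2r).
\]
From $m\ge\kappa\ell-O(\log\ell)$ we get $k_0\le(k-\kappa(t-1)\ell)_++O(t\log\ell)$. From $w\le t/\ell+1$ and $m\le\kappa\ell$ we get $w(m+1)\le\kappa\ell+O(t)$. Adding these two bounds proves the theorem.
\end{proof}

Combining Theorem~\ref{thm:main} with Proposition~\ref{prop:random} gives the following two corollaries. The first is for a constant number of bursts, and the second is for a linear number.

\begin{corollary}\label{cor:fixed}
Fix $t\ge2$, and let $2t\log_qn\le k\le n^{o(1)}$. As $n\to\infty$,
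\[
\Big(1+\frac1{2\lambda}\Big)(t-2)-o(1)\le\frac{k-\log_qM_\lambda(n,t,k)}{\log_qn}\le\Big(1+\frac1\lambda\Big)t+o(1).
\]
\end{corollary}

\begin{corollary}\label{cor:linear}
For sufficiently small $\beta$ and $\beta\le s<1/2$,
\[
s-\Big(1+\frac1\lambda\Big)\beta\Big(\ell+\log_q\frac s\beta\Big)-O(\beta)\ \le\ R_\lambda(\beta,s)\ \le\ \Big(s-\Big(1+\frac1{2\lambda}\Big)\beta\ell\Big)_++O(\beta\log\ell).
\]
\end{corollary}

\textit{Remark:} Take $s=c\beta\ell$ with $c>2$ fixed, and let $\beta\to0$. By Corollary~\ref{cor:linear}, unique decoding gives rate at most $(c-\frac32+o(1))\beta\ell$, whereas list size $3$ already gives rate at least $(c-\frac43-o(1))\beta\ell$. More generally, the smallest list size that achieves rate $(c-1-\epsilon-o(1))\beta\ell$ lies between $1/(2\epsilon)$ and $\lceil1/\epsilon\rceil$, for $0<\epsilon<1$.

\section{Non-binary codes correcting a large fraction of deletions}\label{sec:del}

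In this section, we remove the limit on the number of bursts. Let $R^{\rm del}_\lambda(q,s)$ be the limit superior, as $n\to\infty$, of the largest rate of a code in $\Sigma_q^n$ in which no $\lambda+1$ codewords have a common subsequence of length at least $sn$. For $\lambda=1$, these are the codes correcting a fraction $1-s$ of deletions. Comparing prefixes gives the Singleton bound $R^{\rm del}_\lambda(q,s)\le s$.

\begin{theorem}\label{thm:del}
For all $q\ge2$ and $0<s\le1$,
\[
R^{\rm del}_1(q,s)\le64\,s^2q^{2/3}.
\]
More generally, with $\theta=r/J$ and $C_\lambda=2^{1+1/\theta}4^{1+\theta}$,
\[
R^{\rm del}_\lambda(q,s)\le C_\lambda\,s\,\big(sq^{1/\kappa}\big)^\theta .
\]
\end{theorem}

\begin{proof}
The first bound is the case $\lambda=1$ of the second. Put $x=4sq^{1/\kappa}$. If $x>1$, then the claimed bound exceeds $s$, and it follows from the Singleton bound.

Suppose that $x\le1$, and let $L=\lfloor x^{-\theta}\rfloor\ge x^{-\theta}/2$. Define $D$ and $B$ by~\eqref{eq:DB} with $Q=q$, and let $w=\lfloor n/B\rfloor$. We have
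\[
D\le3L^{1/\theta}q^{1/\kappa}\le\frac{3q^{1/\kappa}}x=\frac3{4s}.
\]
Hence $wL\ge n/D-L\ge sn$ for large $n$. Applying Lemma~\ref{lem:key} to the first $wB$ symbols of the codewords shows that the code has fewer than $2r(2q)^w$ codewords. Since $\log_q(2q)\le2$ and $B\ge2L^{1+1/\theta}q^{1/\kappa}$,
\[
R^{\rm del}_\lambda(q,s)\le\frac2B\le\frac1{L^{1+1/\theta}q^{1/\kappa}}\le\frac{2^{1+1/\theta}x^{1+\theta}}{q^{1/\kappa}}=C_\lambda\,s\,\big(sq^{1/\kappa}\big)^\theta .\qedhere
\]
\end{proof}

In particular, a uniquely decodable code of rate at least $cs$ needs an alphabet of size $q\ge(c/(64s))^{3/2}$. For erasures, the Gilbert--Varshamov bound gives rate $\Omega(s)$ as soon as $q\ge s^{-1-\epsilon}$. The two models therefore need polynomially different alphabet sizes, although in both of them positive rate first becomes possible at $q=\Theta(1/s)$.

Theorem~\ref{thm:del} also sharpens Corollary~\ref{cor:linear} below the point $s=\frac32\beta\ell$.

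\begin{corollary}\label{cor:small}
Let $m=\lfloor s/\beta\rfloor+1$. Then $R_1(\beta,s)\le64\beta^2m^2q^{2m/3}$. In particular, for fixed $c>0$,
\[
R_1(\beta,c\beta\ell)=O\big(\ell^2\beta^{2-2c/3}\big).
\]
\end{corollary}

\begin{proof}
We may assume that $\beta m<1$, since otherwise the bound exceeds $1$. Let $t=\lfloor\beta n\rfloor$ and $k=\lceil sn\rceil$. For large $n$, we have $(t-1)m\ge k$. Read each codeword of a $(t,k)$-code as a word of $n'=\lfloor n/m\rfloor$ blocks of length $m$, ignoring the remaining symbols. As in the proof of Theorem~\ref{thm:main}, no two codewords have a common subsequence of $t-1$ blocks. Also, $t-1\le\beta mn'<n'$. The block words are therefore distinct, and Theorem~\ref{thm:del} applies with alphabet size $q^m$ and surviving fraction $\beta m$. Passing to blocks does not change the asymptotic rate. The last assertion follows from $m\le c\ell+1$.
\end{proof}

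\section{The zero-rate threshold for multiple bursts}\label{sec:threshold}

Corollary~\ref{cor:small} shows that the rate is smaller than $\beta$ by a power of $\beta$ when $s=c\beta\ell$ with $c<3/2$. In this section, we show that it nevertheless remains positive for every $c>1$. Define
\[
s^*_\lambda(\beta)=\inf\{s:R_\lambda(\beta,s)>0\}.
\]

\begin{theorem}\label{thm:thre}\label{thm:threshold}
For every $q\ge2$, every $\lambda\ge1$ and all sufficiently small $\beta$,
\[
\beta\big(\ell-\log_q\ell-1\big)\le s^*_\lambda(\beta)\le\beta\big(\ell+5\log_q\ell+1\big).
\]
\end{theorem}

The lower bound is a pigeonhole argument. For the upper bound, we concatenate the codes of Theorem~\ref{thm:bgh} with an inner code of long periodic words. Subsection~\ref{sub:inner} constructs the inner code, and Subsection~\ref{sub:overall} completes the proof.

\subsection{The inner code}\label{sub:inner}

For $\ba\in\Sigma_q^m$, let $\ba^\infty=\ba\ba\ba\cdots$. It is not enough to require that different inner words have no long common substring. The channel may place its bursts at different points in the two codewords, so that each burst starts a new common substring. We therefore use a stronger condition. Write $\ba\to\bb$ if some substring of $\bb^\infty$ of length $m$ is a concatenation of at most two substrings of $\ba^\infty$.

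\begin{lemma}\label{lem:inner}
There is a set $\cA\subseteq\Sigma_q^m$ with $|\cA|\ge q^m/(2m^4+1)$ such that $\ba\not\to\bb$ for all distinct $\ba,\bb\in\cA$.
\end{lemma}

\begin{proof}
Fix $\ba$. A concatenation of length $m$ of at most two substrings of $\ba^\infty$ is determined by the length of its first part and by the two starting positions modulo $m$. There are thus at most $m^3$ of them. If such a word is a substring of $\bb^\infty$, then $\bb$ is one of its $m$ cyclic shifts. Hence $\ba\to\bb$ for at most $m^4$ words $\bb$.

Join two distinct words when $\ba\to\bb$ or $\bb\to\ba$. This graph has $q^m$ vertices and average degree at most $2m^4$. Tur\'an's theorem gives an independent set of the required size.
\end{proof}

A common subsequence of two words comes with a choice of positions in each word. Define the \emph{charge} of two consecutive symbols of the subsequence as the number of words, from $0$ to $2$, in which their positions are not adjacent. The charge of the subsequence is the sum over all of its consecutive pairs.

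\begin{lemma}\label{lem:charge}
Let $m\ge2$, and let $\ba,\bb\in\cA$ be distinct. A common subsequence of $\ba^\infty$ and $\bb^\infty$ with charge $g$ has length at most $(m-1)(g/2+1)$.
\end{lemma}

\begin{proof}
Suppose that $m$ consecutive symbols of the subsequence have total charge at most $1$. Then they form a substring of one word and a concatenation of at most two substrings of the other, contrary to the choice of $\cA$. So every $m-1$ consecutive pairs have total charge at least $2$. A subsequence of length $z$ therefore has $g\ge2\lfloor(z-1)/(m-1)\rfloor$, which gives $z\le(m-1)(g/2+1)$.
\end{proof}

\subsection{Overall construction}\label{sub:overall}

\begin{lemma}\label{lem:construction}
Let $m\ge2$, and suppose that the set $\cA$ of Lemma~\ref{lem:inner} has size $K\ge2$. Then $R_1(\beta,s)>0$ for every $s>(m-1)\beta+2/K$.
\end{lemma}

\begin{proof}
Choose an integer $h$ with $s>(m-1)\beta+2/K+2/h$. Take a code of length $N$ over the alphabet $\cA$ from Theorem~\ref{thm:bgh}, with $\sigma=2/K$. Replace each outer symbol $\ba$ by $h$ copies of the word $\ba$, and call these $mh$ symbols a \emph{segment}. The resulting code has length $n=Nmh$, and its rate is bounded away from zero as $N$ grows.

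Let $\bu$ and $\bv$ be distinct codewords, and let $\bz$ be obtained from each of them by at most $\beta n$ bursts. Each symbol of $\bz$ comes from one segment of $\bu$ and one segment of $\bv$. These pairs of segments are nondecreasing in both coordinates along $\bz$. They therefore split $\bz$ into at most $2N$ parts, one for each pair that occurs.

First consider the parts whose two segments encode the same outer symbol. View their pairs of segments as the edges of a bipartite graph. A matching in this graph is strictly increasing in both coordinates, so it is a common subsequence of the two outer codewords and has at most $2N/K$ edges. By K\"onig's theorem, at most $2N/K$ segments cover all the edges. Each segment supplies at most $mh$ symbols. Hence these parts have total length at most $2n/K$.

Next consider the parts whose segments encode different outer symbols. Each unit of charge corresponds to a separate maximal deleted substring in $\bu$ or in $\bv$, so the total charge is at most $2\beta n$. By Lemma~\ref{lem:charge}, these parts have total length at most $(m-1)(\beta n+2N)$.

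Altogether,
\[
|\bz|\le\Big(\frac2K+(m-1)\beta+\frac2h\Big)n<sn.
\]
Thus the code is a $(\lfloor\beta n\rfloor,\lceil sn\rceil)$-code with list size $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
For the upper bound, take $m=\lceil\ell+5\log_q\ell\rceil$. Then $q^{-m}\le\beta\ell^{-5}$. For large $\ell$, the set $\cA$ has size $K\ge2$, and
\[
\frac2K\le2(2m^4+1)\beta\ell^{-5}\le\beta.
\]
Lemma~\ref{lem:construction} gives $s^*_\lambda(\beta)\le s^*_1(\beta)\le\beta(\ell+5\log_q\ell+1)$.

For the lower bound, take $m=\lfloor\ell-\log_q\ell\rfloor$, so that $\beta mq^m\le1$. Let $s<m\beta$, $t=\lfloor\beta n\rfloor$ and $k=\lceil sn\rceil$. Cut a codeword $\bu$ into $\lfloor n/m\rfloor$ blocks of length $m$. Its most frequent block $\ba$ occurs at least $(n/m-1)q^{-m}\ge t-1$ times. For large $n$, we have $m(t-1)\ge k$, so the word consisting of $t-1$ copies of $\ba$ belongs to $D_{t,k}(\bu)$. There are only $q^m$ such words. Hence $M_\lambda(n,t,k)\le\lambda q^m$ and $R_\lambda(\beta,s)=0$. It follows that $s^*_\lambda(\beta)\ge m\beta\ge\beta(\ell-\log_q\ell-1)$.
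\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that codes correcting many bursts of deletions cannot attain the sphere-packing bound at high noise, over any alphabet and for any fixed list size. For unique decoding with surviving fraction $s=c\beta\ell$ and $\beta\to0$, the rate behaves as follows. It is zero for $c<1$. It is positive but at most $\beta^{2-2c/3-o(1)}$ for $1<c<3/2$. For $c\ge3/2$, it lies between $((c-2)_+-o(1))\beta\ell$ and $(c-\frac32+o(1))\beta\ell$. The same method gives a new upper bound on the rate of non-binary deletion codes.

Several questions remain open.
\begin{itemize}
\item \textit{\textbf{The exact cost of a burst}}: The optimal coefficient lies between $3/2$ and $2$. Lemma~\ref{lem:key} needs three words to share symbols, which is why it stops at $3/2$. Reaching $2$ would show that random coding is optimal in this regime.
\item \textit{\textbf{Smaller rates}}: Theorem~\ref{thm:del} restricts the surviving fraction nontrivially only for rates above roughly $q^{-4/3}$. We do not know whether every code of rate $q^{-O(1)}$ needs $s\ge q^{-2/3-o(1)}$.
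\item \textit{\textbf{Low noise}}: Our argument gains on the lengths of the bursts, but not on their positions. It is open whether the sphere-packing coefficient can be attained when a constant fraction of the symbols survives.
\end{itemize}

\appendices
\section{Proof of Proposition~\ref{prop:random}}\label{app:random}

If a word belongs to $D_{t,k}(\bu)$, then its prefix of length $k$ is obtained from $\bu$ by at most $t+1$ bursts. Let $P$ be the number of $k$-subsets of $[n]$ whose complement consists of at most $t+1$ intervals. We call such a subset a \emph{pattern}. A pattern whose complement has $j\ge1$ maximal intervals is determined by a choice of $j$ of the $k+1$ gaps around its elements, and by a composition of $n-k$ into $j$ positive parts. Therefore
\[
P\le\Big(\sum_{j\le t+1}\binom{k+1}j\Big)\Big(\sum_{j\le t}\binom nj\Big)\le\Big(\frac{e(k+1)}{t+1}\Big)^{t+1}\Big(\frac{en}t\Big)^t,
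\]
and so $\log_qP\le t\ell+(t+1)\log_q(k/t)+O(t)$.

Let $N=\lfloor q^k(2P)^{-1-1/\lambda}\rfloor$. If $N=0$, then the claimed bound follows from $M_\lambda\ge1$. Otherwise, choose $2N$ words independently and uniformly from $\Sigma_q^n$. Call a set of $\lambda+1$ indices \emph{bad} if, for some choice of one pattern for each of its words, the resulting subsequences are all equal. For fixed patterns, this happens with probability $q^{-\lambda k}$. The expected number of bad sets is thus at most
\[
(2N)^{\lambda+1}P^{\lambda+1}q^{-\lambda k}\le N.
\]
Fix an outcome with at most $N$ bad sets, and remove one index from each of them. At least $N$ indices remain. No word occurs more than $\lambda$ times among them, since $\lambda+1$ equal words form a bad set. The remaining words form a $(t,k)$-code with list size $\lambda$ and at least $N/\lambda$ codewords, which proves the proposition. \hfill$\square$

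\end{document}
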